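\documentclass[pra,twocolumn]{revtex4-1}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dopt}{\delta\phi_{\rm opt}}

\begin{document}

\title{Ultimate precision for non-linear phase shifts with and without photon loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smallest error with which one optical pulse can measure a non-linear phase shift of order $k>1$, when the phase is known to lie in a window of small width $W$. The error is optimized over all measurements and all probes of a given mean photon number. Its leading term is found, including the constant, without loss and for any distribution of loss before, inside and after the medium. Photons help only up to a critical number, beyond which the error stays at a floor that no amount of energy can lower. For a Kerr phase this floor is $W^2/\pi$ without loss, and $[(1-T)W^3/(16\pi^3T)]^{1/2}$ when a transmission $T<1$ follows the medium. Explicit states attain the limits and outperform NOON states and entangled coherent states of the same mean photon number by an unbounded factor.
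\end{abstract}

\maketitle

\section{Introduction}

A phase shift that grows faster than linearly with the photon number can be sensed with a precision beyond the Heisenberg scaling of linear interferometry \cite{Luis,Boixo,Napolitano}. The basic example is
\begin{equation}
U(\phi,k)=e^{i\phi\hat n^k},\qquad \hat n=a_2^\dagger a_2,
\label{U}
\end{equation}
acting on mode 2 of a two-mode probe, where $k=2$ is the Kerr effect. Joo \emph{et al.} \cite{Joo} compared several probes at equal $\langle\hat n\rangle$ by their quantum Fisher information (QFI). They found that even and odd entangled coherent states (ECSs), proportional to $\ket{\alpha}\ket{0}\pm\ket{0}\ket{\alpha}$, do better than NOON states, and that an approximate ECS can do slightly better still. An upper bound on the QFI indicated that the advantage survives a small loss behind the medium. This leaves open which probe is best and what precision it delivers.

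Further families of states have since been ranked in the same way \cite{Guo21,Zhao,Guo26}. For a lossy Kerr phase, Zwierz and Wiseman \cite{Zwierz} obtained a Cram\'er--Rao bound of order $\langle\hat n\rangle^{-3/2}$, using moment bounds valid for Gaussian probes. For a fixed number $N$ of particles, single-particle loss limits the QFI to $O(N^{2k-1})$ \cite{DCS,Czajkowski}. At a fixed \emph{mean} photon number $\bar n$, however, the QFI has no maximum, as is well known for linear phases \cite{Hayashi,Rivas}. The state $\sqrt{1-\bar n/N}\ket{0}+\sqrt{\bar n/N}\ket{N}$ has QFI $4\bar nN^{2k-1}(1-\bar n/N)$, which diverges with $N$ while the state approaches the vacuum.

An optimum must therefore be defined through the actual estimation error. For linear phases its asymptotic value is known without loss \cite{Summy,Imai,Berry,Gorecki} and with loss \cite{Kolodynski,Knysh}. For non-linear phases there are Ziv--Zakai \cite{Tsang,GM} and entropic \cite{HWnjp,HWprx} lower bounds. In particular, the results of Hall and Wiseman \cite{HWprx} give $\delta\phi\ge(2\pi e^3)^{-1/2}W/(\bar n+1)$ for a single mode and a prior window of width $W$, whatever $k$ is. This bound vanishes as $\bar n\to\infty$. To our knowledge the attainable error, as a function of photon number, window and loss, has not been determined.

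In this paper we determine it to leading order for every real $k>1$. Let $\phi$ be uniformly distributed on $[-W/2,W/2]$. A strategy consists of a probe with $\langle\hat n\rangle\le\bar n$, one passage of mode 2 through the medium, and any joint measurement returning an estimate $\hat\phi$. Mode 1 may be any lossless reference system. We define
\begin{equation}
\delta\phi^2=\E(\hat\phi-\phi)^2,\qquad
\dopt=\inf_{\rm strategies}\delta\phi .
\end{equation}
Biased estimates and $\bar n=\infty$ are allowed. Demanding $\langle\hat n\rangle=\bar n$, as in Ref.~\cite{Joo}, gives the same infimum, because surplus photons can be placed in a remote Fock component of arbitrarily small weight.

The answer involves a critical photon number $n_*$, equal to $(2\pi/kW)^{1/(k-1)}$ if nothing is lost before or inside the medium. When a transmission $T<1$ follows the medium, which is the loss model of Ref.~\cite{Joo}, we shall prove that
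\begin{equation}
\dopt^2\sim\frac{1-T}{4k^2T\,[\min(\bar n,n_*)]^{2k-1}}
\label{intro}
\end{equation}
as $W\to0$ with $W\bar n^{k-1/2}\to\infty$, where $\sim$ means that the ratio tends to one. The general results are Eq.~(\ref{ideal}) without loss and Eq.~(\ref{lossy}) for an arbitrary loss profile. For a fixed medium they cover every regime in which $\delta\phi/W$ can tend to zero. In contrast, NOON states and ECSs of any size have $\delta\phi\ge W/4\pi$.

Section~\ref{sec2} derives the critical photon number and solves the lossless problem. Section~\ref{sec3} treats loss and also compares the optimal probe with repeated pulses. Section~\ref{sec4} contains a summary and remarks.

\section{Optimal estimation of a non-linear phase with pure states}
\label{sec2}

We begin with a description of the medium that reduces every case to pure states. At position $z\in[0,1]$ the field undergoes the shift $e^{i\phi\hat n^k dz}$ together with linear attenuation. Let $\eta(z)$ be the probability that a photon survives up to $z$, and $T>0$ the probability that it reaches the detector. Thus $\eta$ is non-increasing (we take it right-continuous) and $T\le\eta\le1$. The case $T=1$ is Eq.~(\ref{U}).

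Out of $n$ photons, $l$ are lost with probability
\begin{equation}
b_l(n)=\binom nl(1-T)^lT^{n-l}.
\end{equation}
Given $l$, the loss positions $Z_1,\dots,Z_l$ are independent of $n$ and of each other, with $\Pr(Z\le z)=[1-\eta(z)]/(1-T)$ for $0\le z<1$. Losses before and after the medium count as $Z=0$ and $Z=1$. We call $(l,Z_1,\dots,Z_l)$ the \emph{record}, and let $L(z)$ be the number of $Z_i\le z$. In the quantum-jump decomposition of the channel, a record acts as
\begin{gather}
\ket n\mapsto\sqrt{b_l(n)}\,e^{i\phi G(n)}\ket{n-l},\nonumber\\
G(x)=\int_0^1[x-L(z)]^k\,dz\qquad(x\ge l).
\end{gather}
Note that $k(x-l)^{k-1}\le G'(x)\le kx^{k-1}$.

After purification into the reference, any probe has the form $\sum_n\sqrt{p_n}\ket{v_n}_1\ket n_2$ with unit vectors $\ket{v_n}$. We regard $n$, with distribution $p_n$, and the record as random variables independent of $\phi$. Given the record, the output is
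\begin{equation}
\psi_\phi=\sum_n\sqrt{p(n|l)}\,e^{i\phi G(n)}\ket{e_n}.
\label{cond}
\end{equation}
The vectors $\ket{e_n}=\ket{v_n}\ket{n-l}$ are orthonormal and depend on the record only through $l$. Finally, put
\begin{gather}
A=\int_0^1\eta(z)^{k-1}dz,\qquad
n_*=\Big(\frac{2\pi}{kAW}\Big)^{1/(k-1)},\nonumber\\
m=\min(\bar n,n_*).
\end{gather}
Then $W=O(m^{1-k})$. Limits are taken along sequences of $(W,\bar n)$ with $k$, $\eta$ and $T$ fixed. Constants $C$ and those implied by $O(\cdot)$ may depend on these and on fixed cutoffs. We write $\asymp$ for equality up to such constants.

\subsection{Bounds for arbitrary probes and for ECSs}
\label{secA}

Fix a record, allow the measurement to depend on it, and let $\Delta$ be the conditional root-mean-square error. Moving estimates into the window cannot increase the error. By Naimark's theorem there is therefore a bounded Hermitian $X$ on a larger space with
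\[
\Delta^2\ge\frac1W\int_{-W/2}^{W/2}\|(X-\phi)\psi_\phi\|^2d\phi .
\]
Following an idea of Ref.~\cite{Gorecki}, we absorb the square root of the prior into the state and take the Fourier transform,
\[
\Psi(y)=\frac1{\sqrt{2\pi W}}\int_{-W/2}^{W/2}e^{-i\phi y}\psi_\phi\,d\phi .
\]
Plancherel's theorem gives $\Delta^2\ge\int\|\Psi'+iX\Psi\|^2dy$. The function $P=\|\Psi\|^2$ equals
\begin{gather}
P(y)=\sum_np(n|l)K\big(y-G(n)\big),\nonumber\\
K(y)=\frac{2\sin^2(Wy/2)}{\pi Wy^2}.
\end{gather}
Thus $P$ is the conditional density of $G(n)+Y$, where $Y$ is an independent variable with the Fej\'er density $K$. The distribution of $WY$ does not depend on $W$, and for $\tau\ge0$
\begin{equation}
K(0)=\frac W{2\pi},\qquad \E\cos(\tau WY)=\max(1-\tau,0).
\label{fejer}
\end{equation}

Since $X$ is Hermitian, $P'=2\,{\rm Re}\langle\Psi,\Psi'+iX\Psi\rangle$. Hence $|(\sqrt P)'|\le\|\Psi'+iX\Psi\|$ almost everywhere, as in the diamagnetic inequality \cite{LiebLoss}, and
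\begin{equation}
\Delta^2\ge\int[(\sqrt P)']^2dy\ge\int P\,(u'-u^2)\,dy .
\label{basic}
\end{equation}
Here $u$ is any bounded real function with bounded continuous derivative. The second step follows from $\int[(\sqrt P)'+u\sqrt P]^2\ge0$ and integration by parts. The Cauchy--Schwarz inequality gives $\int|P'|\le2\Delta$, and averaging over records yields
\begin{equation}
2\,\E\max_yP\le\E\int|P'|\,dy\le2\,\delta\phi .
\label{tv}
\end{equation}
In particular, for any $y_0$ depending on the record and any $t>0$,
\begin{equation}
\Pr\big(|G(n)+Y-y_0|\le t\big)\le2t\,\delta\phi .
\label{conc}
\end{equation}

Because $P(G(n))\ge p(n|l)K(0)$, Eq.~(\ref{tv}) also gives
\begin{equation}
\delta\phi\ge\frac W{2\pi}\max_np_n .
\label{atom}
\end{equation}
NOON states and odd ECSs have $p_0=1/2$, and even ECSs have $p_0>1/2$. For every amplitude, order $k$ and loss profile, therefore,
\begin{equation}
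\delta\phi_{\rm NOON}\ge\frac W{4\pi},\qquad
\delta\phi_{{\rm ECS}_\pm}\ge\frac W{4\pi}.
\label{ecs}
\end{equation}
An approximate ECS within trace distance $t<1/2$ of an exact one obeys the same bound with a factor $1-2t$. Guessing $\hat\phi=0$ already gives $W/\sqrt{12}$, so one such pulse gains only a bounded factor. For NOON states this conclusion is in Ref.~\cite{HWprx}.

\subsection{The critical photon number}

Near $n_*$ the spacing of the levels $G(n)$ reaches $2\pi/W$, the threshold familiar from sampling theory and from Ingham's inequality \cite{Ingham}. The levels are not equidistant, so this does not make the output periodic in $\phi$ within the window. Nevertheless, we now prove that if $W\to0$ and $\delta\phi/W\to0$, then
\begin{equation}
\Pr(n>\gamma n_*)\to0\quad\text{for every }\gamma>1,
\label{cut}
\end{equation}
without any assumption on the energy.

We first exclude very large $n$. For a fixed record, the points $G(n)$ with $k(n-l)^{k-1}\ge d$ are at least $d$ apart. We sum the inequality $P(y)\le\int_y^{y+d}(P/d+|P'|)$ over these points, as in Gallagher's proof of the large sieve \cite{Gallagher}. With Eq.~(\ref{tv}) this gives
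\begin{equation}
\Pr\big[k(n-l)^{k-1}\ge d\big]\le\frac{2\pi}{Wd}+\frac{4\pi\,\delta\phi}W .
\label{sieve}
\end{equation}
For large $n$ we have $n-l\ge Tn/2$ with probability tending to one. The choice $d=k(T\gamma n_*/2)^{k-1}$ therefore shows that
\begin{equation}
\limsup\Pr(n>\gamma n_*)\le\Big(\frac2{T\gamma}\Big)^{k-1}.
\label{far}
\end{equation}

Next we exclude compact ranges of $n/n_*$ above one. Let $\chi\ge0$ be smooth with compact support in $(1,\infty)$. Let $\zeta\ge0$ be smooth, equal to one on $[0,1-T/2]$ and zero on $[1-T/4,\infty)$. With $\nu=G^{-1}$, define
\begin{gather*}
w(x)=\chi(x/n_*)\,\zeta(l/x),\qquad \tau(x)=\frac{2\pi}{WG'(x)},\\
u(y)=W^{-1}w(\nu(y))\sin[2\pi\nu(y)],
\end{gather*}
and put $u=0$ for $y\le G(l)$. On the support of $w$, and within any bounded distance of it, $x\asymp x-l\asymp n_*$. There $WG'\asymp1$, while $WG''$ and $w'$ are $O(1/n_*)$, uniformly in the record. Hence $u'$ is uniformly bounded and
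\[
u'(y)=w(\nu)\tau(\nu)\cos(2\pi\nu)+O(1/n_*).
\]
Take $y=G(n)+Y$ with $|WY|$ bounded. If $n$ or $\nu(y)$ lies in the support of $w$, Taylor's formula gives $2\pi\nu(y)=2\pi n+\tau(n)WY+O(1/n_*)$. Since $n$ is an integer, we have in all cases
\[
u'(G(n)+Y)=w(n)\tau(n)\cos[\tau(n)WY]+O(1/n_*).
\]
The left side and the first term on the right are bounded for all $Y$, and $WY$ has a fixed distribution. Equation~(\ref{fejer}) then gives
\[
\E\big[w(n)\tau(n)\max(1-\tau(n),0)\big]=\E\int Pu'\,dy+o(1).
\]
Integrating by parts and using Eq.~(\ref{tv}), the right side is $O(\delta\phi/W)+o(1)$ and tends to zero.

Given $n$, the variable $n-L(z)$ is binomial with mean $n\eta(z)$. By the law of large numbers, $\zeta(l/n)\to1$ and $\tau(n)-(n_*/n)^{k-1}\to0$ in probability, uniformly for $n/n_*$ in the support of $\chi$. There $(n_*/n)^{k-1}$ stays away from $0$ and $1$, so $\E\chi(n/n_*)\to0$. As $\chi$ is arbitrary, this and Eq.~(\ref{far}) with large $\gamma$ prove Eq.~(\ref{cut}).

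\subsection{Ideal (lossless) cases}

Let $T=1$, so that $G(n)=n^k$ and $A=1$. For $r_1,r_2\in[1,\infty]$ define
\begin{equation}
\Lambda(r_1,r_2)=\inf\int f'(y)^2dy ,
\label{Lambda}
\end{equation}
where $f\in H^1(\mathbb R)$ is real, vanishes outside $[0,r_2^k]$, and satisfies $\int f^2=1$ and $\int y^{1/k}f^2\le r_1$. The result is as follows.

\emph{If $W\to0$, $W\bar n^k\to\infty$ and $(\bar n/m,n_*/m)\to(r_1,r_2)$, then}
\begin{equation}
\dopt^2\sim\Lambda(r_1,r_2)\,m^{-2k}.
\label{ideal}
\end{equation}

At least one of $r_1,r_2$ equals one. For $\bar n\ll n_*$ the constant is $\Lambda(1,\infty)$, whose analogue at $k=1$ is the Airy problem of linear phase estimation \cite{Summy,Berry}. In the opposite regime, the unconstrained minimizer on $[0,1]$ is $\sqrt2\sin\pi y$. It is admissible after rescaling once $\bar n/n_*\ge2\int_0^1y^{1/k}\sin^2(\pi y)\,dy$, a number below one. For all such $\bar n$, including $\bar n=\infty$,
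\begin{equation}
\dopt\sim\frac\pi{n_*^k}=\pi\Big(\frac{kW}{2\pi}\Big)^{k/(k-1)}.
\label{floor}
\end{equation}
For the Kerr phase this floor is $W^2/\pi$.

To prove the lower bound, it suffices to consider strategies with $m^k\delta\phi$ bounded. Since $Wn_*^k\asymp n_*$, we have $Wm^k\to\infty$. Thus Eq.~(\ref{cut}) applies and $Y/m^k\to0$ in probability. The distributions of $n/m$ are tight, by Markov's inequality when $m=\bar n$ and by Eq.~(\ref{cut}) when $m=n_*$.

Put $f_W(y)=[m^kP(m^ky)]^{1/2}$, so that $f_W^2$ is the density of $(n^k+Y)/m^k$. Equation~(\ref{basic}) gives $\int f_W'^2\le m^{2k}\delta\phi^2$. Along a subsequence, $f_W$ converges to some $f$ weakly in $H^1$ and locally uniformly. By tightness $\int f^2=1$, and $f^2$ is the density of the limiting distribution of $(n/m)^k$. It vanishes outside $[0,r_2^k]$ by Eq.~(\ref{cut}), and Fatou's lemma gives $\int y^{1/k}f^2\le r_1$. Weak lower semicontinuity of $\int f'^2$ now yields $\liminf m^{2k}\delta\phi^2\ge\Lambda(r_1,r_2)$.

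\subsection{Construction of optimal probes and measurements}
\label{secD}

We use probes $\sum_nc(n)\ket n_1\ket n_2$ with real $c(n)$. Like ECSs, they carry the same mean photon number in both arms. The measurement is built from the operator $\Theta$ on $\ell^2(\mathbb Z)$ that multiplies the Fourier series $\sum_nF(n)e^{-in\theta}$ by $\theta\in(-\pi,\pi]$. Its matrix is
\begin{equation}
\Theta_{nn'}=\frac{(-1)^{n-n'}}{i(n-n')}\quad(n\ne n'),\qquad\Theta_{nn}=0,
\end{equation}
as for the phase operator of Garrison and Wong \cite{Garrison}.

On slowly modulated waves $\Theta$ acts as a derivative. Let $F=ge^{iS}$, with $g$ smooth and supported in an interval of length $O(m)$. Suppose that on this interval $S$ is real, $|S'|\le\pi-\varepsilon$ for a fixed $\varepsilon>0$, and $g^{(j)}$ and $S^{(j+1)}$ are $O(m^{-2j/5})$ for every $j\ge0$. Then
\begin{equation}
\|\Theta F+iF'\|_{\ell^2(\mathbb Z)}=O(m^{-r})\quad\text{for every }r.
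\label{sample}
\end{equation}
Indeed, for $|\theta|\ge\pi$ we have $|S'-\theta|\ge\varepsilon|\theta|/\pi$. Integrating by parts $j$ times bounds $\widehat F(\theta)=\int F(x)e^{-i\theta x}dx$ by $O(m^{1-2j/5}|\theta|^{-j})$. By Poisson summation, the Fourier series of $\Theta F+iF'$ is $-\sum_{q\ne0}2\pi q\,\widehat F(\theta+2\pi q)$. Taking $j$ large proves Eq.~(\ref{sample}).

Let $D(x)>0$ be smooth and $O(1)$ on an interval containing the support of a smooth function $c(x)$, and set $D=0$ elsewhere. As the estimate we take the outcome of the finite Hermitian matrix
\begin{equation}
X_{nn'}=D(n)\,\Theta_{nn'}\,D(n')
\label{X}
\end{equation}
in the basis $\ket{e_n}$. Let $\psi=\sum_nc(n)e^{i\phi G(n)}\ket{e_n}$, and suppose that Eq.~(\ref{sample}) applies with $g=Dc$ and $S=\phi G$. Up to a negligible error, $X\psi$ has components $[-iD(Dc)'+\phi D^2G'c]e^{i\phi G}$. Separating real and imaginary parts in the bracket, we find
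\begin{align}
\|(X-\phi)\psi\|^2={}&\sum_n[D(Dc)']^2+\phi^2\sum_n(D^2G'-1)^2c^2\nonumber\\
&+O(m^{-r}).
\label{risk}
\end{align}

For $T=1$, choose a normalized smooth $f$ with compact support in $(0,r_2^k)$ and $\int y^{1/k}f^2<r_1$. Such functions approach the infimum (\ref{Lambda}), as one sees by slightly contracting, truncating and smoothing an admissible one. Take
\begin{equation}
c(x)=\mathcal N\sqrt{\frac{kx^{k-1}}{m^k}}\,f\Big(\frac{x^k}{m^k}\Big),\qquad
D(x)=\frac1{\sqrt{kx^{k-1}}}.
\label{probe}
\end{equation}
By convergence of Riemann sums, the normalization $\mathcal N$ tends to one and $\langle\hat n\rangle\le\bar n$ eventually. On the support, $x\asymp m$ and $x/n_*$ is bounded by a constant below one. Since $|\phi G'(x)|\le\pi(x/n_*)^{k-1}$, Eq.~(\ref{sample}) applies uniformly in $\phi$. The second sum in Eq.~(\ref{risk}) vanishes, and the first is a Riemann sum equal to $m^{-2k}[\int f'^2+o(1)]$. This proves Eq.~(\ref{ideal}). The error is asymptotically the same at every $\phi$ in the window, so Eq.~(\ref{ideal}) also gives the optimal worst-case error.

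\section{Loss before, inside and after a non-linear medium}
\label{sec3}

Now let $0<T<1$. With $h(z)=\int_z^1\eta(t)^{k-2}dt$ and the loss position $Z$ of Sec.~\ref{sec2}, define
\begin{align}
s(x)^2&=\frac{k^2A^2T}{1-T}\,x^{2k-1},\nonumber\\
B&=\frac{(k-1)^2(1-T)}{A^2}\,{\rm Var}\,h(Z).
\end{align}
Our main result is the following.

\emph{If $W\to0$ and $W\bar n^{k-1/2}\to\infty$, then, with $m=\min(\bar n,n_*)$,}
\begin{equation}
\dopt^2\sim\frac{1-T}{4k^2A^2T\,m^{2k-1}}+\frac{BW^2}{12\,m}.
\label{lossy}
\end{equation}

The first term is $1/[4s(m)^2]$. The second arises because the loss positions are unknown, which makes the intensity in the medium uncertain. It is non-linear phase noise of the Gordon--Mollenauer type \cite{Gordon}, studied for coherent light in a lossy Kerr medium in Ref.~\cite{Kunz} (see also Ref.~\cite{Lordi}). Equation~(\ref{lossy}) identifies the part of it that no probe or measurement can remove.

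If all loss follows the medium, then $A=1$ and $B=0$, which gives Eq.~(\ref{intro}). If all loss precedes it, then $A=T^{k-1}$ and $B=0$. A uniformly absorbing Kerr medium has $\eta(z)=T^z$, $A=(1-T)/\ln(1/T)$ and ${\rm Var}\,h(Z)=(\ln T)^{-2}-T(1-T)^{-2}$. For any profile, the floor reached at $\bar n\ge n_*$ is
\begin{equation}
\dopt^2\sim\frac{W^2}{n_*}\Big[\frac{1-T}{16\pi^2T}+\frac B{12}\Big].
\end{equation}

Both halves of the proof use an expansion of $G'$. The lost photons point to the input number $n_l=l/(1-T)$, as in the analysis of linear phases \cite{Escher}. Put
\begin{align}
\bar G(x)&=\int_0^1[x-n_l+n_l\eta(z)]^k\,dz,\\
\xi&=-\frac{k-1}{An_l}\sum_{i=1}^l\big[h(Z_i)-\E h(Z)\big].
\label{xi}
\end{align}
The function $\bar G$ depends on the record only through $l$. For $l\ge1$ the variable $\xi$ is uniformly bounded, and
\begin{equation}
\E[\xi|l]=0,\quad\E[\xi^2|l]=B/n_l,\quad\E[\xi^4|l]=O(n_l^{-2}).
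\label{ximom}
\end{equation}

Suppose that $n_l\asymp m$. Call a record \emph{regular} if $|L(z)-n_l[1-\eta(z)]|\le m^{3/5}$ for all $z<1$. By the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart}, the empirical distribution function of $l$ independent samples deviates anywhere from the true one by more than $t$ with probability at most $2e^{-2lt^2}$. Irregular records thus have conditional probability at most $2e^{-m^{1/5}/C}$.

For a regular record and $|x-n_l|\le2m^{3/5}$, expand the integrand of $G'=k\int(x-L)^{k-1}dz$ to first order around the mean of $L$. The remainder is $O(m^{k-3+6/5})$, as is the error from replacing $x$ by $n_l$ in the linear term. Using $\int\eta^{k-2}L\,dz=\sum_ih(Z_i)$, we obtain $\xi=O(m^{-2/5})$ and
\begin{align}
\bar G'(x)&=kAx^{k-1}[1+O(m^{-2/5})],\nonumber\\
G'(x)/\bar G'(x)&=1+\xi+O(m^{-4/5}).
\label{expand}
\end{align}

\subsection{A strategy that attains the limit}

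Fix $0<\varepsilon<1/4$ and a smooth $\chi\ge0$ supported in $[1-2\varepsilon,1-\varepsilon]$ with $\int\chi^2=1$. Use the probe
\begin{equation}
\frac{\mathcal N}{\sqrt m}\sum_n\chi(n/m)\ket n_1\ket n_2 ,
\label{probe2}
\end{equation}
for which $\mathcal N\to1$ and $\langle\hat n\rangle\le m\le\bar n$. At the output, project onto the eigenspaces of the photon-number difference, which reveals $l$. Then measure the matrix (\ref{X}) with $D=(\bar G')^{-1/2}$ on the interval where $x/m\in[1-2\varepsilon,1-\varepsilon]$ and $|x-n_l|\le2m^{3/5}$. If this interval is empty, $X=0$.

Let $0\le\zeta\le1$ now be smooth, equal to one on $[-1,1]$ and zero outside $[-2,2]$. We replace the unnormalized amplitudes belonging to $l$ by
\[
c_l(x)=\frac{\mathcal N}{\sqrt m}\,\chi\Big(\frac xm\Big)\,
\zeta\Big(\frac{x-n_l}{m^{3/5}}\Big)\sqrt{b_l(x)},
\]
where $b_l$ is extended to real $x$ by the gamma function. By Hoeffding's inequality the discarded weight, summed over $l$, is at most $2e^{-m^{1/5}/C}$. Since $X-\phi$ is uniformly bounded, both this replacement and the irregular records are negligible.

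On the support of $c_l$, the asymptotics of the digamma function and its derivatives give
\begin{align*}
(\ln b_l)'(x)&=\ln\frac{Tx}{x-l}+O(1/m)\\
&=\frac{l-(1-T)x}{Tx}+O(m^{-4/5}),
\end{align*}
which is $O(m^{-2/5})$, and $(\ln b_l)^{(j)}=O(m^{1-j})$ for $j\ge2$. For regular records, Eq.~(\ref{expand}) gives $|\phi G'|\le\pi(1-\varepsilon)^{k-1}+o(1)$. Also $\phi G^{(j+1)}=O(m^{-j})$. The conditions of Eq.~(\ref{sample}) therefore hold uniformly, and
\[
D(Dc_l)'=D^2\Big[\frac{l-(1-T)x}{2Tx}\,c_l+O(m^{-3/5})\sqrt{\frac{b_l(x)}m}\,\Big].
\]
We insert this in Eq.~(\ref{risk}), sum over $l$ and average over the loss positions. In the first sum we use the binomial variance $nT(1-T)$. The squares of the error terms add up to $O(m^{4/5-2k})$. In the second sum we use Eqs.~(\ref{ximom}) and (\ref{expand}). The mean-square error at $\phi$ is then at most
\[
\sum_np_n\Big[\frac1{4s(n)^2}+\frac{B\phi^2}n\Big]+o(m^{1-2k}),
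\]
uniformly in the window. Since $\E\phi^2=W^2/12$ and $n\ge(1-2\varepsilon)m$, letting $\varepsilon\to0$ proves the upper bound in Eq.~(\ref{lossy}).

\subsection{Optimality among all strategies}
\label{secOpt}

Put $\kappa=m^{1/2-k}$, so that $W/\kappa\to\infty$. It suffices to consider strategies with $\delta\phi=O(\kappa)$, to which Eq.~(\ref{cut}) applies. Along a subsequence, $Wm^{k-1}$ tends to a finite $w_0$, and $n/m$ converges in distribution to a probability measure $\mu$ on $[0,\infty)$ with
\begin{equation}
\int x\,d\mu(x)\le1 .
\label{mean}
\end{equation}
This follows from the photon constraint if $m=\bar n$ and from Eq.~(\ref{cut}) if $m=n_*$. Since $n_l$ has conditional mean $n$ and variance $nT/(1-T)$, we also have $(n-n_l)/m^{3/5}\to0$ in probability.

Fix $R>1$. Define $\xi$ by Eq.~(\ref{xi}) when $1/R<n_l/m<R$, and set $\xi=0$ otherwise. With $\tilde\phi=(1+\xi)\phi$,
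\begin{equation}
\delta\phi^2=\E(\hat\phi-\tilde\phi)^2+\E(\phi\xi)^2+2\,\E[(\hat\phi-\tilde\phi)\phi\xi].
\label{split}
\end{equation}
We treat the three terms in turn.

\emph{First term.} Let $Q=kAn^{k-1}(n-n_l)$. Then $\E[Q|n]=0$, $\E[Q^2|n]=s(n)^2$, and
\begin{equation}
\E\big[\,|G(n)-G(n_l)-Q|\;\big|\,n\big]\le Cn^{k-1}.
\label{lin}
\end{equation}
To see this, note that $|t^{k-1}-\eta^{k-1}|\le C|t-\eta|$ for $0\le t\le1/(1-T)$ and $T\le\eta\le1$. For $n\ge1$ and $x$ between $n$ and $n_l$, this bounds $|G'(x)-kAn^{k-1}|$ by
\[
Cn^{k-2}\Big[|n-n_l|+\int_0^1|n-L(z)-n\eta(z)|\,dz\Big].
\]
Both terms in the bracket have root mean square $O(\sqrt n)$. The mean value theorem and the Cauchy--Schwarz inequality give Eq.~(\ref{lin}).

For each record, apply Eq.~(\ref{basic}) to the estimate $\hat\phi/(1+\xi)$ with
\begin{gather*}
u(y)=\kappa\,V\big(n_l/m,\ \kappa[y-G(n_l)]\big),\\
V(x,t)=\frac{R\tanh(t/R)}{2[s(x)^2+1/R]}.
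\end{gather*}
The function $H=\partial_tV-V^2$ is bounded and continuous. It follows that $\kappa^{-2}\E(\hat\phi-\tilde\phi)^2$ is at least
\[
\E\big[(1+\xi)^2H\big(n_l/m,\ \kappa[G(n)+Y-G(n_l)]\big)\big],
\]
records with $\xi=-1$ contributing zero. The pair $(n/m,\kappa Q)$ is tight. The variables $\xi$, $\kappa Y$, $(n-n_l)/m$ and, by Eq.~(\ref{lin}), $\kappa[G(n)-G(n_l)-Q]$ tend to zero in probability. The last display therefore equals $\E H(n/m,\kappa Q)+o(1)$.

Write $\sigma=s(n/m)$, so that $\E[\kappa^2Q^2|n]=\sigma^2$. From $\tanh^2t\le t^2$ we get
\begin{align*}
\E[H(n/m,\kappa Q)|n]&\ge\frac{1-\sigma^2/R^2}{2(\sigma^2+1/R)}-\frac{\sigma^2}{4(\sigma^2+1/R)^2}\\
&\ge\frac1{4(\sigma^2+1/R)}-\frac1{2R^2}.
\end{align*}
Consequently,
\begin{equation}
\liminf\frac{\E(\hat\phi-\tilde\phi)^2}{\kappa^2}\ge
\int\frac{d\mu(x)}{4[s(x)^2+1/R]}-\frac1{2R^2}.
\label{first}
\end{equation}

\emph{Second term.} Since $\phi$ and $\xi$ are independent, Eq.~(\ref{ximom}) gives
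\begin{equation}
\liminf\frac{\E(\phi\xi)^2}{\kappa^2}\ge\frac{Bw_0^2}{12}\int_{(1/R,R)}\frac{d\mu(x)}x .
\label{second}
\end{equation}

\emph{Cross term.} We compare the experiment with a reference model that has the same records and the same measurement, and differs only when $1/R<n_l/m<R$. In that case $\tilde\phi$ is drawn uniformly from the window, independently of the record, and the measured state is $\sum_n\sqrt{p(n|l)}\,e^{i\tilde\phi\bar G(n)}\ket{e_n}$.

The joint distributions of the record, $\tilde\phi$ and $\hat\phi$ in the two models have total variation distance $d_{\rm TV}\to0$. Indeed, for a regular record the two uniform distributions of $\tilde\phi$ are at distance at most $|\xi|=O(m^{-2/5})$. Moreover $\phi\bar G'=O(1)$, so by Eq.~(\ref{expand}) the phase difference $\phi G(n)-\tilde\phi\bar G(n)$ varies by only $O(m^{-1/5})$ over $|n-n_l|\le2m^{3/5}$. Other values of $n$ and irregular records have vanishing total probability. The average trace distance between the two states therefore tends to zero, which proves the claim.

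Let $M_1=(\hat\phi-\tilde\phi)/\kappa$ and $M_2=\tilde\phi\xi/\kappa$. By Eq.~(\ref{ximom}) and $W=O(m^{1-k})$, the moment $\E M_2^4$ is bounded in both models and $\E M_1^2$ is bounded in the true one. Replacing $\phi\xi$ by $\tilde\phi\xi$ changes the cross term by $O(\kappa^2m^{-1/2})$, so it is enough to show that $\E M_1M_2\to0$.

Let $M_1^{(t)}$ be $M_1$ clipped to $[-t,t]$. In the reference model, $\xi$ is independent of $(\tilde\phi,\hat\phi)$ given $l$ and has conditional mean zero. There $M_1^{(t)}M_2$ has mean zero. By H\"older's inequality its mean in the true model is at most $Ct\,d_{\rm TV}^{3/4}$ in modulus. The error due to clipping is at most
\[
(\E M_1^2)^{1/2}(\E M_2^4)^{1/4}\Pr(|M_1|>t)^{1/4}\le Ct^{-1/2}.
\]
Taking the limit along the sequence and then $t\to\infty$ shows that the cross term is $o(\kappa^2)$.

We now add Eqs.~(\ref{first}) and (\ref{second}) and let $R\to\infty$. Monotone convergence excludes an atom of $\mu$ at zero and gives
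\[
\liminf\frac{\delta\phi^2}{\kappa^2}\ge\int\Big[\frac1{4s(x)^2}+\frac{Bw_0^2}{12x}\Big]d\mu(x).
\]
The integrand is convex and decreasing. By Jensen's inequality and Eq.~(\ref{mean}), the integral is at least the value of the integrand at $x=1$. This completes the proof of Eq.~(\ref{lossy}).

\subsection{Repeated pulses and range of validity}

Rankings by QFI refer to many repetitions, so we also compare with $J$ pulses that share a \emph{total} mean photon number $\bar n\le n_*$. The pulses are prepared in advance, may be entangled, and pass independently through the medium. The number $J$ may vary along the sequence. We keep the limits assumed for Eqs.~(\ref{ideal}) and (\ref{lossy}), and require $k>3/2$ when $T<1$.

The inequalities of Sec.~\ref{secA} hold unchanged, with a basis labelled by $(n_1,\dots,n_J)$ and $G$ summed over the pulses. For $T<1$, replace also $n$, $n_l$, $G(n_l)$ and $Q$ by their sums. Given all the $n_j$, the terms of $Q$ are independent with mean zero. Its second moment is thus $\sum_js(n_j)^2\le s(n)^2$. The bound in Eq.~(\ref{lin}) becomes $C\sum_jn_j^{k-1}\le Cn^{\max(1,k-1)}$, which is $o(\bar n^{k-1/2})$ in probability. The derivation of Eq.~(\ref{first}) with $\xi=0$, followed by Jensen's inequality, gives
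\begin{equation}
\delta\phi^2\ge\frac{1-o(1)}{4s(\bar n)^2}.
\end{equation}
For $\bar n\ll n_*$ this matches Eq.~(\ref{lossy}). A single pulse is then asymptotically optimal among all these schemes.

Suppose in particular that the pulses are $J$ identical independent NOON states or ECSs. Let $\kappa=\bar n^{1/2-k}$ with loss and $\kappa=\bar n^{-k}$ without, so that $\dopt\asymp\kappa$. If $J$ is bounded, Eq.~(\ref{atom}) gives $\delta\phi\ge2^{-J}W/2\pi\gg\kappa$. Otherwise we may assume $J\to\infty$. The photon statistics of these states give $\sum_j\E n_j^2\le\bar n(1+4\bar n/J)$, so $\max_jn_j/\bar n\to0$ in probability. Hence $\kappa Q\to0$ with loss and $\kappa\sum_jn_j^k\to0$ without, both in probability. Equation~(\ref{conc}), with $t$ an arbitrarily small multiple of $1/\kappa$, shows again that
\begin{equation}
\delta\phi/\dopt\to\infty .
\end{equation}
No number of repetitions brings these states within a constant factor of one optimal pulse with the same total photon number.

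Finally, the limits assumed in Eqs.~(\ref{ideal}) and (\ref{lossy}) are necessary for a single pulse to achieve $\delta\phi/W\to0$. If $\delta\phi/W\to0$, then Eq.~(\ref{atom}) forces $n\to\infty$, and hence $n-l\to\infty$, in probability. Equation~(\ref{sieve}) with $d=4\pi/W$ then forces $W\to0$. If $W\bar n^k$ without loss, or $W\bar n^{k-1/2}$ with loss, were bounded along a subsequence, then $W[G(n)+Y-y_0]$ would be tight for $y_0=0$ or, by Eq.~(\ref{lin}), for $y_0=G(n_l)$. This contradicts Eq.~(\ref{conc}).

\section{Summary and Remarks}
\label{sec4}

We have found the leading term of the optimal error for a non-linear phase shift of any order $k>1$ at a given mean photon number, together with probes and measurements that attain it. Below the critical photon number the error scales as $\bar n^{-k}$ without loss and as $\bar n^{1/2-k}$ with loss, although the QFI is unbounded. Above it the error saturates, at order $W^{k/(k-1)}$ without loss and $W^{(2k-1)/(2k-2)}$ with loss. The ranking of ECSs above NOON states in Ref.~\cite{Joo} concerns the QFI and is not contradicted. In terms of the actual error, both families fall short of the optimum by an unbounded factor.

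The results are asymptotic at a fixed loss profile, and do not identify the best probe for a few photons. Attaining them assumes a lossless reference and arbitrary measurements, and we give no optical circuit for the states (\ref{probe}) and (\ref{probe2}) or the observable (\ref{X}). The window is centred at zero. Another centre can be undone on the probe if no loss occurs before or inside the medium, but this argument does not extend to a general profile. The floor concerns one passage of one pulse, and does not apply to iterative schemes such as those of Ref.~\cite{HWprx}. The optimal constant for such schemes in the presence of loss is not determined here.

\end{document}
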